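# Survival of the pure: When regularized learning stops randomizing, and when it does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed Nash equilibria are unstable under "follow the regularized leader" (FTRL), but instability does not tell us whether the players go on randomizing. We show that the answer depends on the timing of their updates. If players update in turn from sampled actions, payoff-relevant randomization dies out in *every* finite game, from every initial condition. In games without ties, the fraction of mixed rounds at a fixed learning rate is $\tilde O(T^{-1/3})$, and this exponent is sharp. A payoff-based variant also becomes pure in every game. For simultaneous updates, the conclusion is false. We construct games in which exponential weights remains, on average over time, arbitrarily close to a fully mixed equilibrium. Three players with two actions each already suffice for randomization to persist.

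## 1 Introduction

A learner in a repeated finite game goes through three steps in each round:

1. It turns its record of past payoffs into a mixed strategy.
2. It draws an action from this strategy, and its opponents do the same.
3. It adds what it observes to its record.

FTRL is the standard way to carry out the first step. Giannou, Vlatakis-Gkaragkounis and Mertikopoulos [12] asked which equilibria this process can sustain. They proved that, in generic games, an equilibrium is stochastically asymptotically stable exactly when it is strict.

That theorem concerns the neighborhood of a single point. A player who leaves a mixed equilibrium may still randomize forever, and in continuous time FTRL does so along recurrent and chaotic orbits [16, 19]. The global question is therefore: *does randomization itself survive?* The answer determines whether long-run play can be described by pure profiles and the moves between them, as proposed in [18] and examined in [1].

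**Our contributions.** We study learning rates $\eta_n=\eta n^{-p}$ with $0\le p<1/2$. The only noise comes from the players' own randomization.

*a)* *If players update in turn, randomization dies out in every finite game.* This holds almost surely, for every regularizer considered in [12], at an explicit rate. Both the exponent of the rate for games without ties and the restriction $p<1/2$ are sharp.

*b)* *The same holds with payoff-based feedback,* if players update only in separate exploration rounds.

*c)* *If players update simultaneously, randomization can survive.* For every $\varepsilon>0$ there is a game without ties in which the long-run average distance of exponential weights from a fully mixed equilibrium is at most $\varepsilon$.

Thus the same rule, in the same game, can be almost pure under one timing and almost uniformly mixed under another.

**Related work.** We group earlier results by the two sides of this contrast.

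**I. Evidence for pure play.** In continuous time, FTRL preserves volume and has no asymptotically stable set in the interior [11]. Stable faces are characterized in [6]. For continuous-time dynamics with exogenous noise, Cauvin, Legacci and Mertikopoulos [8] show that each player approaches a pure strategy infinitely often in any game. The closest result to (a) is due to Bailey, Nagarajan and Piliouras [4]. They prove that sampled multiplicative weights, with simultaneous updates and a small constant rate, is almost always nearly pure in two-player zero-sum games with distinct payoffs. Their proof uses the zero-sum structure. Part (c) shows that their conclusion does not extend to general games, and part (a) shows that it does once updates are sequential. Non-convergence in $2\times2$ games is studied in [17].

**II. The role of timing.** Simultaneous updates push play toward the boundary in zero-sum games [5]. They expand volume in such games and contract it in coordination games [10]. Alternating gradient updates preserve volume and have bounded orbits in bilinear zero-sum games [3]. In these results, alternation is what keeps play from diverging. In our example, with sampled actions, the roles are reversed.

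**Proof techniques.** We replace volume by the Shannon entropy of the score vector. Sequential updates cannot decrease this entropy, and it can grow only logarithmically. Extracting regularity from slow entropy growth is an idea from the theory of random walks [13], and our Hellinger estimate follows [7]. A further argument is needed here because sampling noise vanishes near pure profiles.

For (c), we use a conservative game whose energy has weights of both signs; see [2] for such games in continuous time. We show that simultaneous updates dissipate this energy, using a perturbed Lyapunov function in the style of [14].

## 2 Preliminaries

**The stage game.** A finite game $\Gamma$ has players $i=1,\dots,N$, action sets $\mathcal A_i$, and payoffs $u_i:\mathcal A\to\mathbb R$, where $\mathcal A=\prod_i\mathcal A_i$. A mixed profile $x=(x_1,\dots,x_N)$ is identified with the product distribution it induces. The payoff vector of player $i$ at $\alpha\in\mathcal A$ is
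$$v_i(\alpha)=\big(u_i(a;\alpha_{-i})\big)_{a\in\mathcal A_i}.$$
The game has *no ties* if each such vector has distinct entries.

**Nash equilibrium.** A mixed profile is a Nash equilibrium if no player gains by a unilateral deviation. It is *fully mixed* if every action has positive probability.

## 3 Regret minimization and regularized learning

Each player keeps a score vector $Y_{i,n}\in\mathbb R^{\mathcal A_i}$, starting from a deterministic $Y_{i,1}$. Its strategy in round $n$ is
$$X_{i,n}=Q_i(\eta_nY_{i,n}),\qquad \eta_n=\eta n^{-p},\qquad 0\le p<\tfrac12. \tag{FTRL}$$
We write $\mathcal F_n$ for the history before round $n$, and $S_n$ for the set of players who update their scores in round $n$. Given the past, players randomize independently.

### 3.1 The feedback model

**Model 1 (Sequential oracle feedback).** A profile $\alpha_n\sim X_n$ is played. One player $i_n$ adds $v_{i_n}(\alpha_n)$ to its scores. The sequence $(i_n)$ is deterministic, and every player appears in any $B$ consecutive rounds. Alternating updates are the basic example.

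**Model 2 (Payoff-based feedback).** Payoffs are normalized to be positive. In each round, each player independently *explores* with a fixed probability $\epsilon\in(0,1)$. An exploring player draws $\alpha_{i,n}$ uniformly and adds $u_i(\alpha_n)$ to the score of that action. The others draw from $X_{i,n}$ and leave their scores unchanged. Separating exploration in this way is a classical device [15].

**Model 3 (Simultaneous oracle feedback).** A profile $\alpha_n\sim X_n$ is played, and every player $i$ adds $v_i(\alpha_n)$ to its scores. This is the oracle feedback of [12]. For $p>0$, the resulting algorithm has no regret [9].

### 3.2 Regularization

As in [12], the choice map is
$$Q_i(y)=\arg\max_{x\in\Delta(\mathcal A_i)}\Big\{\langle y,x\rangle-\sum_a\theta_i(x_a)\Big\},$$
where $\theta_i$ is continuous on $[0,1]$ and $C^2$ on $(0,1]$, with $\inf\theta_i''>0$. This covers exponential weights ($\theta_i(z)=z\log z$), Euclidean projection and Tsallis regularization.

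## 4 Analysis and Results

### 4.1 Asymptotic purity

We measure randomization by
$$\operatorname{mix}(x)=\sum_i\big(1-\|x_i\|_2^2\big),$$
which vanishes exactly at pure profiles.

**Definition 1.** Play is *asymptotically pure* if $\frac1T\sum_{n\le T}\operatorname{mix}(X_n)\to0$ almost surely.

Under oracle feedback, a player with two identical actions may mix them forever. To cover games with ties, we therefore also use
$$\rho_i(x)=\sum_{a\ne b}x_{ia}x_{ib}\;\mathbb P_{\alpha\sim x}\big(u_i(a;\alpha_{-i})\ne u_i(b;\alpha_{-i})\big).$$
This is the probability that redrawing player $i$'s action changes that player's payoff. Without ties, $\sum_i\rho_i=\operatorname{mix}$. In an extensive-form game with no chance moves and distinct terminal payoffs, $\rho_i$ is the probability that the redraw changes the outcome.

### 4.2 Main Results

> **Main Theorem (informal).** Under sequential updates, payoff-relevant randomization dies out in every finite game. Under simultaneous updates, it can persist arbitrarily close to a fully mixed equilibrium.

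Put
$$\omega_T=\frac{\log(2T)}{\eta_T^2\,T}.$$
In Theorems 1 and 2, the constants $\eta_0,C>0$ depend only on the game, the regularizers, the initial scores, and $B$ or $\epsilon$.

**Theorem 1.** *Run (FTRL) in any finite game under Model 1, with $\eta\le\eta_0$. Then, for all $T\ge1$,*
$$\frac1T\sum_{n\le T}\mathbb E\,\rho_{i_n}(X_n)\le C\,\omega_T^{1/4},$$
*and $\frac1T\sum_{n\le T}\rho_{i_n}(X_n)\to0$ almost surely. If the game has no ties, then*
$$\frac1T\sum_{n\le T}\mathbb E\operatorname{mix}(X_n)\le C\,\omega_T^{1/3},$$
*and play is asymptotically pure.*

**Theorem 2.** *Run (FTRL) in any finite game under Model 2, with $\eta\le\eta_0$. Then $\frac1T\sum_{n\le T}\mathbb E\operatorname{mix}(X_n)\le C\omega_T^{1/2}$, and play is asymptotically pure.*

Theorem 2 concerns the strategies $X_n$, which are used outside exploration rounds.

**Corollary 1.** *In the setting of Theorem 2, or of Theorem 1 without ties, let $\mathcal K$ be a closed set containing no pure profile. Almost surely, $X_n$ spends a vanishing fraction of rounds in some neighborhood of $\mathcal K$. In particular, it converges to $\mathcal K$ with probability zero.*

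Indeed, $\operatorname{mix}$ is bounded below by a positive constant near $\mathcal K$. The set can be a mixed equilibrium, a continuum of equilibria, a cycle or a chaotic set, in the interior or on the boundary.

**Proposition 1 (Sharpness).** *Run exponential weights in Matching Pennies, with alternating updates and zero initial scores.*

1. *If $p=0$, then $\frac1T\sum_{n\le T}\mathbb E\operatorname{mix}(X_n)\ge c\,(T\log 2T)^{-1/3}$ for some $c=c(\eta)>0$.*
2. *If instead $p=1/2$, this average is bounded away from zero.*

For the opposite direction, let $M$ be odd. The game $\Gamma_M$ has three committees of $M$ players each, and every player chooses an action in $\{-1,+1\}$. Let $s_j$ be the majority action of committee $j$. A member of committee $j$ who chooses $a$ receives $a\,w_j(s)$, where
$$w_1=4s_2+3s_3,\qquad w_2=-5s_1-3s_3,\qquad w_3=5s_1-4s_2. \tag{1}$$
This game has no ties, and the uniform profile $x^*$ is a fully mixed equilibrium.

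**Theorem 3.** *There are absolute constants $\eta_*,C>0$ with the following property. Run exponential weights in $\Gamma_M$ under Model 3, from zero scores, with $0\le p<1/2$ and $\eta\le\eta_*/M$. Then, almost surely,*
$$\limsup_{T\to\infty}\frac1T\sum_{n\le T}\max_i\left|\log\frac{X_{i,n}(+1)}{X_{i,n}(-1)}\right|\le\frac{C}{\sqrt M}.$$
*In particular, $\limsup_T\frac1T\sum_{n\le T}\|X_n-x^*\|_\infty\le C/\sqrt M$.*

*Remark 1.* The theorem averages the distance from $x^*$, so it describes the day-to-day strategies. For $M=1$, it shows that a three-player polymatrix game keeps play in a compact subset of the interior for all but an arbitrarily small fraction of rounds.

*Remark 2.* There is no conflict with [12]. Stochastic stability requires play to remain forever in arbitrarily small neighborhoods of $x^*$. Here the radius is fixed by the game, and occasional excursions are allowed.

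## 5 Our Techniques

This section outlines the arguments. The appendices contain the full proofs.

### 5.1 Why sequential learning becomes pure

**Step 1: An entropy budget.** When player $i$ updates, its scores are translated by a random vector whose law depends only on the other players' scores. Those scores do not move in that round. Hence the entropy of $Y_n$ cannot decrease. Since $Y_T$ takes only polynomially many values, the total increase is $O(\log T)$.

**Step 2: Noise near a tie consumes the budget.** Consider the gap between the scores of two actions. If this gap receives a random increment while confined to a bounded interval, its new value reveals information about the increment. Such information is paid for by an increase in entropy.

**Step 3: Without noise, ties are left behind.** A gap whose drift keeps its sign passes through zero only once. To return, its drift must reverse, and since strategies change slowly, some opponent must randomize during the reversal. A reversal near zero consumes entropy, whereas a reversal far from zero takes a long excursion. Balancing these costs gives Theorem 1.

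### 5.2 Why simultaneous learning can stay mixed

In $\Gamma_M$, the committees' rescaled score gaps satisfy $z_1+z_2+z_3=0$. The continuous-time dynamics conserve a smoothed version of
$$5|z_1|+4|z_2|-3|z_3|.$$
On this plane the function is coercive, but it is not convex.

Far from the origin, the three coordinates cross zero at speeds $1$, $2$ and $9$. A simultaneous update reacts slightly late to each crossing. The resulting change in energy is proportional to the coordinate's weight times its speed, and
$$5\cdot1+4\cdot2-3\cdot9<0.$$
Large orbits therefore drift inward. Majorities respond to biases of order $M^{-1/2}$, which sets the scale at which play is confined.

## 6 Discussion

Under sequential updates, the instability of mixed equilibria is part of a global law: no payoff-relevant randomization persists, whatever the game. Under simultaneous updates no such law holds. Both timings have the same continuous-time limit, up to a change of speed, so that limit cannot decide the question.

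Some cases remain open. The games $\Gamma_M$ satisfy exact linear relations, and we do not know whether sampled simultaneous play can stay mixed on an open set of games, or with two players and no ties. Theorem 2 does not cover the importance-weighted estimator of [12], whose increments depend on the updating player's own scores. Finally, we do not know whether the exponent $1/4$ for games with ties can be improved.

## Appendix A. Proof of asymptotic purity

Constants $c,C>0$ may change from line to line. Logarithms are natural.

### A.1 Choice maps

Each $Q_i$ is Lipschitz, because its regularizer is strongly convex. We also need a tail bound.

**Lemma A.1.** *There is a nonincreasing integrable $\psi:[0,\infty)\to[0,1]$ such that $Q_{ia}(y)Q_{ib}(y)\le\psi(|y_a-y_b|)$ for all $i$, $y$ and $a\ne b$.*

*Proof.* Let $\psi_i(t)$ be the Lebesgue measure of $\{z\in(0,1]:\theta_i'(1)-\theta_i'(z)\ge t\}$. Then
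$$\int_0^\infty\psi_i=\theta_i'(1)-\theta_i(1)+\theta_i(0)<\infty.$$
Let $x=Q_i(y)$ and $t=y_a-y_b\ge0$. If $x_a,x_b>0$, optimality gives $\theta_i'(x_a)-\theta_i'(x_b)=t$. Since $\theta_i'$ is increasing, the set defining $\psi_i(t)$ contains $(0,x_b]$. Thus $x_ax_b\le\psi_i(t)$. Take $\psi=\max_i\psi_i$. ∎

Let $G=1+2\max_{i,\alpha}|u_i(\alpha)|$, and take $\eta_0\le1/G$. For $0<\lambda\le\eta_0$, define
$$f_\lambda(g)=\int_0^{\lambda g}\psi\big((|t|-1)_+\big)\,dt.$$
This function is odd, nondecreasing and $\lambda$-Lipschitz. It is bounded by $c_0=1+\int_0^\infty\psi$. For $\delta,\delta'\in[-G,G]$,
$$|f_\lambda(g+\delta)-f_\lambda(g+\delta')|\ge\lambda\,|\delta-\delta'|\,\psi(\lambda|g|). \tag{A.1}$$

### A.2 The entropy budget

Work in Model 1 or Model 2. In both, $S_n$ is independent of $\mathcal F_n$. Condition on $S_n=S$, and write
$$Z=(Y_{j,n})_{j\notin S},\qquad U=(Y_{j,n})_{j\in S},\qquad U'=(Y_{j,n+1})_{j\in S}.$$
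Let $\beta=\alpha_{-i_n,n}$ in Model 1, and $\beta=\alpha_n$ in Model 2. Three facts hold in both models:

- The scores $Z$ do not change in round $n$.
- Given $Z$, the variable $\beta$ is independent of $\mathcal F_n$, and hence of $U$.
- The increment $U'-U$ is a function of $\beta$.

Let $J_{n,S}=I(U';\beta\mid Z)\ge0$ be the conditional mutual information, and abbreviate $J_{n,\{i\}}$ to $J_{n,i}$.

**Lemma A.2.** *For all $T\ge1$,*
$$\sum_{n<T}\sum_S\mathbb P(S_n=S)\,J_{n,S}\le N|\mathcal A|\log T.$$

*Proof.* Write $\mathsf H$ for Shannon entropy. The three facts give
$$\mathsf H(U\mid Z)=\mathsf H(U\mid Z,\beta)=\mathsf H(U'\mid Z,\beta)=\mathsf H(U'\mid Z)-J_{n,S}.$$
Adding $\mathsf H(Z)$ yields $\mathsf H(Y_{n+1}\mid S_n=S)=\mathsf H(Y_n)+J_{n,S}$. Conditioning does not increase entropy, so
$$\mathsf H(Y_{n+1})-\mathsf H(Y_n)\ge\sum_S\mathbb P(S_n=S)J_{n,S}.$$
Finally, $Y_T$ is determined by the $N|\mathcal A|$ counts $\#\{n<T:i\in S_n,\ \alpha_n=\alpha\}$. Each count takes at most $T$ values, so $\mathsf H(Y_T)\le N|\mathcal A|\log T$. ∎

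Fix a player $i$ and actions $a\ne b$, and let $g_n=Y_{ia,n}-Y_{ib,n}$. Conditionally on $S_n=\{i\}$, define
$$\delta_n=g_{n+1}-g_n,\qquad \bar\delta_n=\mathbb E[\delta_n\mid\mathcal F_n],\qquad \sigma_n^2=\operatorname{Var}(\delta_n\mid\mathcal F_n).$$
We have $|\delta_n|\le G$. The conditioning does not change the law of $Y_n$.

**Lemma A.3.** *For every bounded $f:\mathbb R\to\mathbb R$,*
$$\mathbb E\operatorname{Cov}\big(f(g_n+\delta_n),\delta_n\mid\mathcal F_n\big)\le2\|f\|_\infty\sqrt{J_{n,i}\,\mathbb E\sigma_n^2}.$$

*Proof.* Let $P$ be the law of $(Z,U',\beta)$. Let $\tilde P$ be the law obtained by redrawing $\beta$ given $Z$, independently of $U'$. Then $\mathrm{KL}(P\|\tilde P)=J_{n,i}$.

The increment $\delta_n$ is a function of $\beta$, and $\bar\delta_n$ is a function of $Z$. Hence
$$F=f(U'_a-U'_b)\,(\delta_n-\bar\delta_n)$$
is a function of $(Z,U',\beta)$. Its mean under $P$ is the left side of the lemma, and its mean under $\tilde P$ is zero. Under either law, its second moment is at most $\|f\|_\infty^2\mathbb E\sigma_n^2$. By Cauchy–Schwarz,
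$$\sum F\,(P-\tilde P)\le\Big(\sum\big(\sqrt P-\sqrt{\tilde P}\big)^2\Big)^{1/2}\Big(2\sum F^2(P+\tilde P)\Big)^{1/2}.$$
The standard inequality $\sum(\sqrt P-\sqrt{\tilde P})^2\le\mathrm{KL}(P\|\tilde P)$ completes the proof. ∎

We will use the identity
$$\operatorname{Cov}(f(g+\delta),\delta)=\tfrac12\mathbb E\big[(f(g+\delta)-f(g+\delta'))(\delta-\delta')\big], \tag{A.2}$$
where $\delta'$ is an independent copy of $\delta$.

### A.3 Proof of Theorem 2

In Model 2, $\delta_n\ge\min u_i>0$ with probability $1/|\mathcal A_i|$, and $\delta_n\le-\min u_i$ with the same probability. Thus $c\le\sigma_n^2\le G^2$. Apply Lemma A.3 to $f_{\eta_n}$. By (A.1) and (A.2),
$$\eta_n\,\mathbb E\,\psi(\eta_n|g_n|)\le C\sqrt{J_{n,i}}.$$
Summing over $i$ and $a\neq b$, Lemma A.1 gives
$$\mathbb E\operatorname{mix}(X_n)\le C\eta_n^{-1}\sum_i\sqrt{J_{n,i}}.$$
Since $\mathbb P(S_n=\{i\})=\epsilon(1-\epsilon)^{N-1}$, Lemma A.2 gives $\sum_{n\le T}J_{n,i}\le C\log 2T$. Cauchy–Schwarz now yields the stated bound.

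This bound is summable along $T=2^k$, so the averages tend to zero almost surely along that sequence. Their terms are nonnegative, so they tend to zero along all $T$. ∎

### A.4 Proof of Theorem 1

In Model 1 the variance $\sigma_n^2$ can vanish, and we need an additional estimate.

Fix a block of rounds $[T,2T)$ and put $\lambda=\eta_{2T}$, so that $\lambda\le\eta_n\le2\lambda$ on the block. Let $n_1<\dots<n_r$ be the rounds of the block in which player $i$ updates. In the next lemma and its proof, a subscript $k$ stands for $n_k$, and $g_{r+1}=g_r+\delta_r$. Thus $g_{k+1}=g_k+\delta_k$ for every $k\le r$. Set
$$R=\sum_{k\le r}\mathbb E\big[\psi(\lambda|g_k|)\mathbf 1\{\delta_k\ne0\}\big],\qquad K=\sum_{k\le r}\mathbb E\sigma_k^2.$$

**Lemma A.4.** *If $\eta_0$ is small enough, then for every $\ell\ge2$,*
$$R\le C\Big(\frac1\lambda+\frac T\ell+\frac\ell\lambda\sqrt{K\log 2T}\Big).$$

*Proof.* Let
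$$\mathcal D=\{0\}\cup\{u_i(a;\alpha_{-i})-u_i(b;\alpha_{-i}):\alpha\in\mathcal A\}.$$
We may assume $r\ge1$ and $\mathcal D\ne\{0\}$. Let $d_0>0$ be the least distance between distinct points of $\mathcal D$. Put $L=\ell/\lambda\ge2G$.

**Step 1: Variance near a tie.** Apply Lemma A.3 to the function that clips its argument to $[-2L,2L]$. By (A.2) the covariance is nonnegative, and it equals $\sigma_k^2$ when $|g_k|\le L+G$. Cauchy–Schwarz and Lemma A.2 give
$$K_L:=\sum_k\mathbb E\big[\sigma_k^2\mathbf 1\{|g_k|\le L+G\}\big]\le CL\sqrt{K\log 2T}. \tag{A.3}$$

**Step 2: A change of drift requires variance.** On $[-G,G]$, define
$$d(t)=\operatorname{dist}(t,\mathcal D),\qquad \chi(t)=\int_0^td(u)\,du.$$
The function $\chi$ is bounded and Lipschitz, and $\delta\chi(\delta)\ge c$ for $\delta\in\mathcal D\setminus\{0\}$. If $\delta_k'$ is a conditionally independent copy of $\delta_k$, then
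$$d(\bar\delta_k)\le\mathbb E\big[|\delta_k-\bar\delta_k|\mid\mathcal F_k\big]\le\mathbb E\big[|\delta_k-\delta_k'|\mid\mathcal F_k\big]\le2\sigma_k^2/d_0. \tag{A.4}$$

We claim that if $|t-t'|\le d_0/2$, the maximum of $d$ between $t$ and $t'$ is at most $d(t)+d(t')$. This is clear if the maximum is attained at an endpoint. Otherwise it is attained at a midpoint $u$ between consecutive points of $\mathcal D$. There $d(u)\ge d_0/2$, so
$$d(t)+d(t')\ge2d(u)-|t-t'|\ge d(u).$$

Next, $\|Y_n\|\le Cn$ and $\eta_n-\eta_{n+1}\le\eta_n/n$. Therefore $\|X_{n+1}-X_n\|\le C\eta_n$. Consecutive updates of $i$ are at most $B$ rounds apart, so $|\bar\delta_k-\bar\delta_{k-1}|\le C\lambda$. This is at most $d_0/2$ when $\eta_0$ is small. The claim and (A.4) then give
$$|\chi(\bar\delta_k)-\chi(\bar\delta_{k-1})|\le C\lambda(\sigma_k^2+\sigma_{k-1}^2). \tag{A.5}$$

**Step 3: Counting crossings.** Let $[g]$ denote $g$ clipped to $[-L,L]$, and define
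$$\varphi(g)=f_\lambda([g])-\frac{f_\lambda(L)}{L}\,[g].$$
Then $|\varphi|\le c_0$, the function $\varphi$ is $2\lambda$-Lipschitz, and $\varphi(g)=0$ for $|g|\ge L$. For all $g\in\mathbb R$ and $\delta\in\mathcal D$,
$$\big(\varphi(g+\delta)-\varphi(g)\big)\chi(\delta)\ge c\lambda\,\psi(\lambda|g|)\mathbf 1\{\delta\ne0\}-\frac CL. \tag{A.6}$$
To see this, note that the second term of $\varphi$ contributes at least $-C/L$, and the first contributes a nonnegative amount. If $|g|\le L-G$, apply (A.1) to the first term. Otherwise $|g|\ge L/2$, and $t\psi(t)\le c_0$ gives $\lambda\psi(\lambda|g|)\le2c_0/L$.

Write $\varphi_k=\varphi(g_k)$. Summing (A.6),
$$c\lambda R\le\frac{CT}L+\mathbb E\sum_{k\le r}(\varphi_{k+1}-\varphi_k)\chi(\delta_k).$$
The increment $\varphi_{k+1}-\varphi_k$ is $O(\lambda)$, and it vanishes unless $|g_k|\le L+G$. By (A.4), replacing $\chi(\delta_k)$ with $\chi(\bar\delta_k)$ changes the expectation by at most $C\lambda K_L$. Summation by parts gives
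$$\sum_{k\le r}(\varphi_{k+1}-\varphi_k)\chi(\bar\delta_k)=\varphi_{r+1}\chi(\bar\delta_r)-\varphi_1\chi(\bar\delta_1)-\sum_{k=2}^r\varphi_k\big(\chi(\bar\delta_k)-\chi(\bar\delta_{k-1})\big).$$
If $\varphi_k\ne0$, then both $|g_k|$ and $|g_{k-1}|$ are at most $L+G$. By (A.5), the right side has expectation at most $C+C\lambda K_L$. Hence
$$\lambda R\le C(1+T/L+\lambda K_L),$$
and (A.3) completes the proof. ∎

*Proof of Theorem 1.* Let $\omega=\log(2T)/(\lambda^2T)\le2\omega_T$. We first bound the averages over $[T,2T)$. We may assume $\omega\le1$, since those averages are bounded. Lemma A.4 gives
$$R/T\le C\big(\sqrt\omega+1/\ell+\ell\sqrt{\omega K/T}\big). \tag{A.7}$$

By Lemma A.1, $\sum_{T\le n<2T}\mathbb E\rho_{i_n}(X_n)$ is at most the sum of the quantities $R$ over all $(i,a,b)$. Using $K\le G^2T$ and $\ell=2\omega^{-1/4}$, we bound the block average by $C\omega^{1/4}$.

Now suppose there are no ties, so that the increments $\delta$ never vanish. Let
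$$m=\frac1T\sum_{T\le n<2T}\mathbb E\operatorname{mix}(X_n).$$
A player's gaps in any round equal its gaps at the start of its next updating round. Lemma A.1 therefore gives $Tm\le B\sum_{i,a\ne b}(R+1)$.

Two independent draws from $X_n$ differ with probability at most $\operatorname{mix}(X_n)$. Hence $\sigma_n^2\le2G^2\operatorname{mix}(X_n)$ and $K\le CTm$. Taking $\ell=2\omega^{-1/3}$ in (A.7),
$$m\le C\big(\omega^{1/3}+\omega^{1/6}\sqrt m\big),$$
which implies $m\le C\omega^{1/3}$.

For either exponent $\kappa\in\{1/4,1/3\}$, the block starting at $2^k\le T$ contributes at most
$$C\,2^{k(1-\kappa(1-2p))}\big(\eta^{-2}\log 2T\big)^\kappa$$
to the corresponding sum over $n\le T$. These bounds grow geometrically in $k$, so their total is at most $CT\omega_T^\kappa$. The almost sure statements follow as in Section A.3. ∎

### A.5 Proof of Proposition 1

Let the actions be $s_1,s_2\in\{\pm1\}$, with $u_1=s_1s_2=-u_2$. Let $a,b\in\mathbb Z$ be half the score gaps of the two players. Their mean actions are $t(a)$ and $t(b)$, where $t(g)=\tanh(\eta g)$. Two consecutive rounds perform the updates
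$$a'=a+s_2,\qquad b'=b-s_1,$$
where $s_2$ has conditional mean $t(b)$ and $s_1$ has conditional mean $t(a')$. Constants in this proof may depend on $\eta$.

Define $\Phi:\mathbb Z\to\mathbb R$ by $\Phi(0)=0$ and $\Phi(g+1)-\Phi(g)=\frac12(t(g)+t(g+1))$. Then $\Phi(g)\ge t(1)|g|/2$. Put
$$E=\Phi(a)+\Phi(b)+\tfrac12t(a)t(b).$$
For $s=\pm1$ we have $\Phi(g+s)-\Phi(g)=\frac s2(t(g)+t(g+s))$. Substituting the two updates, with each covariance conditioned on the start of its round, gives
$$\mathbb E[E'-E]=\tfrac12\mathbb E\operatorname{Cov}\big(t(a+s_2),s_2\big)+\tfrac12\mathbb E\operatorname{Cov}\big(t(b-s_1),-s_1\big). \tag{A.8}$$

*Part 1.* Let $\Sigma=\sum_{n\le T}\mathbb E\operatorname{mix}(X_n)\ge1$. Sum (A.8), and use Lemmas A.2 and A.3 with $\sigma_n^2\le C\operatorname{mix}(X_n)$. For odd $n\le T$, this gives
$$\mathbb E(|a_n|+|b_n|)\le C\sqrt{\Sigma\log 2T}.$$

Until $ab=0$, the signs of $a$ and $b$ stay fixed. If they agree, $|b|$ decreases in conditional mean by at least $t(1)$ at each of its updates. If they differ, the same holds for $|a|$. By optional stopping, the expected wait from round $n$ until $ab=0$ is at most $C\sqrt{\Sigma\log 2T}$.

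By Markov's inequality, there is an even $D\le C\sqrt{\Sigma\log 2T}$ such that each window of $D$ rounds starting at an odd $n\le T$ contains a round with $ab=0$ with probability at least $1/2$. In such a round, $\operatorname{mix}\ge1/2$. Thus $\Sigma\ge\frac14\lfloor T/D\rfloor$. Since $\Sigma\ge1$, we obtain $\Sigma^{3/2}\sqrt{\log 2T}\ge cT$, as required.

*Part 2.* Define $t_n,\Phi_n,E_n$ using $\eta_n=\eta/\sqrt n$. We have $\|t_{n+1}-t_n\|_\infty\le1/n$ and $\Phi_{n+1}\le\Phi_n$. Each covariance in (A.8) is at most $\eta_n$, because $t_n$ is $\eta_n$-Lipschitz. The same calculation therefore gives $\mathbb E[E_{n+2}-E_n]\le C/\sqrt n$ for odd $n$, and so $\mathbb EE_n\le C\sqrt n$.

Since $\Phi_n(g)\ge\tanh(1)(|g|-1/\eta_n-1)$, it follows that $\mathbb E[\eta_n|a_n|]\le C$. Markov's inequality gives $\mathbb E\operatorname{mix}(X_n)\ge c$ for all odd $n$. ∎

## Appendix B. Proof of persistence of mixed play

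In this appendix, $C$ and the constants in $O(\cdot)$ are absolute. In particular, they do not depend on $M$ or $\eta$. We write $\|z\|=\max_j|z_j|$.

### B.1 Reduction to a planar process

Extend $w$ in (1) linearly to $\mathbb R^3$, and put $(c_1,c_2,c_3)=(5,4,-3)$. Direct expansion gives
$$\sum_jw_j(s)=0,\qquad\sum_jc_js_jw_j(s)=0\qquad(s\in\mathbb R^3). \tag{B.1}$$
For $s\in\{\pm1\}^3$, we also have $1\le|w_j(s)|\le9$.

Write $M=2h+1$ and $\nu=M\binom{2h}{h}4^{-h}$, so that $\sqrt{M/2}\le\nu\le M$. Put $\gamma_n=\nu\eta_n$.

All members of a committee have the same scores. Let $z_{j,n}$ be $\nu/2$ times the log-odds of a member of committee $j$. Then
$$z_{n+1}=\frac{\gamma_{n+1}}{\gamma_n}\big(z_n+\gamma_nw(s_n)\big),\qquad z_1=0. \tag{B.2}$$
By (B.1), the process stays in the plane where the three coordinates sum to zero. It suffices to prove that, almost surely,
$$\limsup_T\frac1T\sum_{n\le T}\|z_n\|\le C. \tag{B.3}$$

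Given the past, the three majorities are independent. Let $t(z_j)$ be the mean of $s_j$. If each member chooses $+1$ with probability $x$, the derivative in $x$ of the probability of a positive majority is $M\binom{2h}{h}x^h(1-x)^h$. Substituting $x=(1+\tanh(u/\nu))/2$ gives
$$q(u):=t'(u)=\operatorname{sech}^{M+1}(u/\nu).$$

The function $q$ is even and log-concave, with $q(0)=1$ and $\int_0^\infty q=1$. For $u,v\ge0$, it follows that
$$q(u+v)\le q(u)q(v),\qquad 1-t(u)\le q(u),\qquad q(u)\le2^{1-u/2}. \tag{B.4}$$
The first inequality follows from log-concavity. Integrating it in $v$ gives the second. The third follows from the first and $q(2)\le1/2$.

Finally, $|q'|\le\Lambda q$, where $\Lambda=(M+1)/\nu\ge1$. Since $\gamma_n\Lambda\le2\eta_*$, we may take $\gamma_n\Lambda$ to be as small as we wish.

### B.2 Dissipation of the energy

Fix $\gamma$ with $\gamma\Lambda\le2\eta_*$, and a point $z$ in the plane. For now, $\Delta$ denotes the increment under $z\mapsto z+\gamma w(s)$. Write
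$$t_j=t(z_j),\qquad q_j=q(z_j),\qquad P=q_1+q_2+q_3,\qquad \bar w=w(t_1,t_2,t_3).$$
Let $\Psi(u)=\int_0^ut$, and define the corrected energy
$$V(z,\gamma)=\sum_jc_j\Psi(z_j)-\gamma\,(4t_1t_2+9t_2t_3).$$
On the plane, $\sum_jc_j|z_j|\ge2|z_1|+|z_2|\ge\|z\|$. By (B.4), $\Psi(u)=|u|+O(1)$. Therefore
$$\|z\|-C\le V\le9\|z\|+C. \tag{B.5}$$

**Lemma B.1.** *We have $|\Delta V|\le C\gamma$, $\mathbb E(\Delta V)^2\le C\gamma^2P$, and*
$$\mathbb E\Delta V\le-\gamma^2P\Big(\tfrac32-C\gamma\Lambda-Cq(\|z\|/2)\Big).$$

*Proof.* For $|u|\le9\gamma$, we have $q(z_j+u)=q_j(1+O(\gamma\Lambda))$. Taylor's formula gives
$$\Delta\Psi(z_j)=\gamma t_jw_j+\tfrac12\gamma^2q_jw_j^2+O(\gamma^3\Lambda q_j),\qquad \Delta t_j=\gamma q_jw_j+O(\gamma^2\Lambda q_j).$$
By (B.1), $\sum_jc_jt_j\bar w_j=0$. Hence
$$\Delta V=\gamma\sum_jc_jt_j(w_j-\bar w_j)+O(\gamma^2P).$$
Since $\operatorname{Var}s_j=1-t_j^2\le2q_j$, the first two assertions follow.

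Keeping the second-order terms, we obtain $\mathbb E\Delta V=\gamma^2\sum_jq_jb_j+O(\gamma^3\Lambda P)$, where
$$
\begin{aligned}
b_1&=\tfrac52\mathbb Ew_1^2-4\bar w_1t_2,\\
b_2&=2\mathbb Ew_2^2-\bar w_2(4t_1+9t_3),\\
b_3&=-\tfrac32\mathbb Ew_3^2-9\bar w_3t_2.
\end{aligned}
$$
Each $b_j$ is a fixed polynomial in the two means $t_k$ with $k\ne j$. When these means are $+1$ and $-1$, in either order, its value is
$$b_1=\tfrac52-4=-\tfrac32,\qquad b_2=8-10=-2,\qquad b_3=-\tfrac{243}2+81=-\tfrac{81}2.$$

Let $l$ be an index with $|z_l|=\|z\|$, and let $j,k$ be the other two. Then $z_j$ and $z_k$ have weakly the opposite sign to $z_l$, and $|z_l|=|z_j|+|z_k|$. By (B.4),
$$b_j\le-\tfrac32+Cq_k,\qquad b_k\le-\tfrac32+Cq_j,\qquad q_l\le q_jq_k.$$
Since $b_l$ is bounded, it follows that
$$q_1b_1+q_2b_2+q_3b_3\le-\tfrac32P+Cq_jq_k.$$
One of $|z_j|$ and $|z_k|$ is at least $\|z\|/2$, so $q_jq_k\le Pq(\|z\|/2)$. ∎

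Apply $e^x\le1+x+x^2$, valid for $|x|\le1$. If $\eta_*$ and $\kappa>0$ are small absolute constants, then for $r\in\{\kappa,4\kappa\}$,
$$\mathbb E\Delta e^{rV}\le-r\gamma^2Pe^{rV}\big(1-Cq(\|z\|/2)\big)\le-\tfrac r2\gamma^2Pe^{rV}+C\gamma^2. \tag{B.6}$$
For the last inequality, (B.4) gives $Cq(\|z\|/2)\le1/2$ outside a ball of absolute radius, and (B.5) bounds $V$ inside that ball.

### B.3 A Lyapunov function

The negative term in (B.6) is weak between crossings, where $P$ is small. We add a term that measures progress between them. Put
$$W=e^{\kappa V},\qquad U=\sum_jz_j|z_j|\,\bar w_j,\qquad\mathcal L(z,\gamma)=AW-\gamma U,$$
where $A$ is a large absolute constant. By (B.5), $1+\|z\|^2\le CW$. We may thus arrange that $W\le\mathcal L\le CW$.

**Lemma B.2.** *For $A$ large enough, $|\Delta\mathcal L|\le C\gamma W$ and*
$$\mathbb E\Delta\mathcal L\le-2\gamma^2\|z\|+C\gamma^2.$$
*Moreover, for $0<\tau\le1$, replacing $(z,\gamma)$ by $(\tau z,\tau\gamma)$ increases each of $\mathcal L$ and $W^4$ by at most $C\log(1/\tau)$.*

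*Proof.* We have $\Delta(z_j|z_j|)=2\gamma|z_j|w_j+O(\gamma^2)$ and $\Delta\bar w_j=O(\gamma P)$. Together with $|\Delta V|\le C\gamma$, these give $|\Delta\mathcal L|\le C\gamma W$. They also give
$$\mathbb E\Delta U\ge2\gamma\sum_j|z_j|\bar w_j^2-C\gamma^2-C\gamma(1+\|z\|^2)P.$$
By (B.4), $\bar w_j$ is within $CP$ of the value of $w_j$ at a sign vector. Thus $\bar w_j^2\ge1-CP$, and
$$\mathbb E\Delta U\ge2\gamma\|z\|-C\gamma^2-C\gamma PW.$$
Combining this with (B.6), for $A$ large, proves the drift bound.

For the last assertion, let $\mathcal E=z\cdot\nabla_z+\gamma\partial_\gamma$. Since $|u|q(u)\le C$, (B.4) gives
$$\mathcal EV=\sum_jc_j|z_j|+O(1)\ge\|z\|-C,\qquad|\mathcal E(\gamma U)|\le C\|z\|^2.$$
By (B.5), both $\mathcal E\mathcal L$ and $\mathcal E(W^4)$ are therefore at least $-C$. Integrating along the ray from $(\tau z,\tau\gamma)$ to $(z,\gamma)$ completes the proof. ∎

### B.4 Proof of Theorem 3

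Write $\mathcal L_n$ and $W_n$ for the values at $(z_n,\gamma_n)$. The recursion (B.2) consists of the step analyzed above, followed by a rescaling with $\log(\gamma_n/\gamma_{n+1})\le1/n$. Lemma B.2 gives
$$\mathcal L_{n+1}\le\mathcal L_n-2\gamma_n^2\|z_n\|+C\gamma_n^2+\frac Cn+\xi_n, \tag{B.7}$$
where $(\xi_n)$ are martingale differences with $|\xi_n|\le C\gamma_nW_n$.

Let $\vartheta=1-2p>0$, so that $n\gamma_n^2=\gamma_1^2n^\vartheta$. Below, $C'$ may depend on $M,\eta,p$. By (B.6) with $r=4\kappa$ and Lemma B.2,
$$\mathbb EW_n^4\le C+C\sum_{k<n}\Big(\gamma_k^2+\frac1k\Big)\le C'n^\vartheta.$$
Consequently,
$$\sum_n\frac{\mathbb E\mathcal L_n+1}{n^2\gamma_n^2}\le C'\sum_nn^{-1-3\vartheta/4}<\infty,\qquad\sum_n\frac{\mathbb E\xi_n^2}{n^2\gamma_n^4}\le C'\sum_nn^{-1-\vartheta/2}<\infty.$$
The first bound implies that $\sum_n(\mathcal L_n+1)/(n^2\gamma_n^2)$ converges almost surely. The second, by martingale convergence, implies the same for $\sum_n\xi_n/(n\gamma_n^2)$. Kronecker's lemma gives, almost surely,
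$$\frac1T\sum_{n\le T}\frac{\mathcal L_n+1}{n\gamma_n^2}\to0,\qquad\frac1T\sum_{n\le T}\frac{\xi_n}{\gamma_n^2}\to0. \tag{B.8}$$

Divide (B.7) by $\gamma_n^2$ and sum by parts. Since $\mathcal L_n\ge0$ and $\gamma_n^{-2}-\gamma_{n-1}^{-2}\le1/(n\gamma_n^2)$,
$$2\sum_{n\le T}\|z_n\|\le CT+\sum_{n\le T}\frac{\mathcal L_n+C}{n\gamma_n^2}+\sum_{n\le T}\frac{\xi_n}{\gamma_n^2}.$$
Dividing by $T$ and using (B.8) proves (B.3), with an absolute constant. Each player's log-odds is at most $2\|z_n\|/\nu$ in absolute value, and $\nu\ge\sqrt{M/2}$. This proves Theorem 3. ∎
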